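\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vs}{\vec\sigma}

\begin{document}

\title{Berry Phase and Dissipation of a Vortex without Impurity Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We integrate out the core fermions of a two dimensional vortex, within the
quasiclassical core model, for any given set of point impurities and to all
orders in the vortex displacement. The Berry phase and the dissipative term
turn out to be locked together. In the moderately clean limit the friction is
self-averaging, while the transverse coefficient is a random quantity of the
same size and of either sign. Its distribution is universal, and we obtain its
characteristic function explicitly.
\end{abstract}

\maketitle

\section{Introduction}

A vortex moving through a fermionic superfluid is both deflected and slowed
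down by the quasiparticles in its core. Ao and Zhu\cite{az} derived the two
effects from the BCS path integral, to second order in the vortex displacement
and with the rotational symmetry restored by an impurity average. They
concluded that the two terms of the action are independent, and that only the
friction depends on the impurities. The transverse coefficient $B$ would then
keep its Berry phase value\cite{at,az2} $B_0=\pi\hbar n_e$, with $n_e$ the
electron area density. Kinetic theory\cite{kopnin,stone} gives instead
$B=B_0\,\omega_0^2\tau^2/(1+\omega_0^2\tau^2)$, where $\hbar\omega_0$ is the core
level spacing and $\tau$ a relaxation time, and a quadratic action with such a
relaxation time was derived in Ref.\cite{otterlo}. For a two dimensional core
with point impurities the discrete spectrum has since been found
exactly\cite{lo,kl}, and the mean friction has been calculated from
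it\cite{sib}. To our knowledge neither the action beyond second order nor the
transverse force in an individual sample has been obtained.

Here we obtain both, in the model of Refs.\cite{lo,kl,sib}. There are three main
results. First, for every impurity configuration and every trajectory the
influence functional is given by Eqs.(\ref{F},\ref{Phi}), and the force by the
operator equation (\ref{langevin}). Second, friction and transverse force are
not independent. Their memory kernels obey Eq.(\ref{lock}), and the spectral
function of the friction, together with the level positions, determines $B$.
Third, for $\omega_0\tau\to0$ the ratio of $B$ to the friction coefficient has
the universal distribution of Eqs.(\ref{law},\ref{char}).

\section{Description of the Core States and Impurities}

We first recall the model, and then bring it to a form in which the fermions
can be integrated out. Units with $\hbar=\omega_0=k_B=1$ are used, so that
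$B_0=k_F^2/2$.

A state of the Caroli-de Gennes-Matricon branch\cite{cdgm} is an antiperiodic
amplitude $c(\theta)$ on the Fermi circle
${\bf k}(\theta)=k_F(\cos\theta,\sin\theta)$. Opposite directions are combined
into the spinor $\chi=(c(\theta),c(\theta+\pi))^T$, $0\le\theta\le\pi$. For a
vortex at ${\bf X}$ the Bogoliubov-de Gennes Hamiltonian projected on this
branch is
\be
 {\cal H}=-i\partial_\theta+{\bf X}\cdot{\bf k}'(\theta)\,\sigma_3\;,\qquad
 \chi(\pi)=i\sigma_2\,\chi(0)\;,
 \label{model}
\ee
where a prime on a function denotes $\partial_\theta$. Reversing the
circulation only changes the sign of $B$. The $j$th impurity backscatters along
the line joining it to the vortex, at the angle $\theta_j$:
\be
 \chi(\theta_j+0)=S_j\,\chi(\theta_j-0)\;,\qquad
 S_j=e^{-i\delta_j(\sigma_1\cos\zeta_j+\sigma_2\sin\zeta_j)}\;.
 \label{kick}
\ee
The strength $\delta_j$ need not be small. Up to a constant, the phase
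$\zeta_j$ is $\pm2k_F$ times the distance to the impurity. Apart from notation
these are Eqs.(11,18,23-25) of Ref.\cite{sib}.

The model assumes a rigid order parameter profile and no inelastic broadening.
It describes the limit $k_F\xi\to\infty$, with $\xi$ the coherence length: the
number of impurities in the core, the temperature $T$ and the displacement
$k_F|{\bf X}|$ may be large, provided they are small compared with
$(k_F\xi)^{1/2}$. All results below refer to this model, and no further
physical approximation is made.

Let $\epsilon_k$ be the levels, $f_k=f(\epsilon_k)$ their Fermi factors, and
${\cal H}^i=\partial{\cal H}/\partial X_i$. The long time transverse kernel and
the spectral function of Ref.\cite{az}, Eqs.(24) and (28) there, correspond to
\begin{align}
 B&=\sum_{k\ne l}(f_k-f_l)\,
   \frac{{\rm Im}\,({\cal H}^x_{lk}{\cal H}^y_{kl})}{(\epsilon_l-\epsilon_k)^2}\;,
   \label{kuboB}\\
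 J(\omega)&=\frac\pi2\sum_{\epsilon_l>\epsilon_k}(f_k-f_l)
   \left(|{\cal H}^x_{lk}|^2+|{\cal H}^y_{lk}|^2\right)
   \delta(\omega-\epsilon_l+\epsilon_k)\;.
   \label{kuboJ}
\end{align}
They are normalized so that the transverse force is
$B\,\dot{\bf X}\times\hat z$, and an Ohmic friction $-\eta\dot{\bf X}$ has
$J=\eta\omega$. It suffices to evaluate them at ${\bf X}=0$, because the
transformation $e^{i{\bf k}\cdot{\bf X}\sigma_3}$ turns a static displacement
into the shift $\zeta_j\to\zeta_j-2{\bf k}(\theta_j)\cdot{\bf X}$.

The impurities can be rotated away, as is done for quantum Hall
edges\cite{kfp}. Let $W(\theta)$ be the ordered product of the $S_j$ with
$\theta_j<\theta$, and put $\chi=W\psi$. Then
\be
 {\cal H}=-i\partial_\theta+X_i\,\vec c_i(\theta)\cdot\vs\;,\qquad
 \vec c_i=k_i'\,\vec n\;,\qquad \vec n\cdot\vs=W^\dagger\sigma_3W\;,
 \label{rotated}
\ee
with repeated Cartesian indices summed, and
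\be
 \psi(\pi)=-M\psi(0)\;,\qquad
 M=-W(\pi)^\dagger i\sigma_2=e^{i\alpha\,\vec m\cdot\vs}\;,\qquad
 0\le\alpha\le\pi\;.
\ee
All the disorder now resides in $M$ and in the unit vector $\vec n(\theta)$.
We assume $M\neq\pm1$. If $|\pm\rangle$ are the eigenvectors of
$\vec m\cdot\vs$, the eigenstates at ${\bf X}=0$ form the two combs of
Refs.\cite{lo,kl},
\be
 \psi_l^\pm=\pi^{-1/2}e^{i\epsilon^\pm_l\theta}|\pm\rangle\;,\qquad
 \epsilon_l^\pm=2l+1\pm\alpha/\pi\;.
 \label{combs}
\ee
The clean vortex has $\alpha=\pi/2$, and the gap closes at $\alpha=\pi$. The
temperature will enter through the function
\be
 s=\alpha+\pi\sum_l\left[f(\epsilon_l^+)-f(\epsilon_l^-)\right]
  =\sum_{p\ge1}(-1)^{p+1}\frac{2\pi^2T\sin p\alpha}{\sinh\pi^2pT}\;.
\ee
The second form follows by Poisson summation. Thus $s=\alpha$ at $T=0$, and $s$
is exponentially small for $T\gtrsim1$. For any integer $p$,
\be
 \sum_l\left[f(\epsilon^\pm_l)-f(\epsilon^\pm_{l+p})\right]=p\;,\qquad
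 \sum_l\left[f(\epsilon^-_l)-f(\epsilon^+_{l+p})\right]
 =p+\frac{\alpha-s}{\pi}\;.
 \label{count}
\ee

We call a vector function twisted if
$\vec b(\theta+\pi)\cdot\vs=M\,\vec b(\theta)\cdot\vs\,M^\dagger$. The
$\vec c_i=k_i'\vec n$, and with them $\vec n$, are continued to all $\theta$ by
this rule. For twisted $\vec b$ define the current
\be
 \hat I(\vec b)=\int_0^\pi d\theta\;\vec b\cdot
 \left[:\!\hat\psi^\dagger\vs\hat\psi\!:+\,\alpha\vec m/\pi^2\right].
\ee
The normal ordering refers to the ground state of $\hat H_0$, the many-body
Hamiltonian at ${\bf X}=0$. The constant is the ground state current obtained
with a smooth energy cutoff. The thermal average is
$\langle\hat I(\vec b)\rangle=(s/\pi^2)\int_0^\pi\vec m\cdot\vec b\,d\theta$.

The commutator of two normal ordered currents contains the usual Schwinger
term. For each harmonic it is given by Eq.(\ref{count}) at $T=0$. It equals
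$2p$ for $\vec m\cdot\vs\,e^{2ip\theta}$, and $p=\lambda/2-\alpha/\pi$ for
$|+\rangle\langle-|\,e^{i\lambda\theta}$ with $\lambda=2p+2\alpha/\pi$. The
constant in $\hat I$ absorbs the part $-\alpha/\pi$, which leaves
\be
 [\hat I(\vec a),\hat I(\vec b)]=2i\,\hat I(\vec a\times\vec b)
 -\frac i\pi\int_0^\pi d\theta\;\vec a\cdot\vec b\,'\;,\qquad
 e^{it\hat H_0}\hat I(\vec b)e^{-it\hat H_0}=\hat I\big(\vec b(\theta+t)\big)\;.
 \label{algebra}
\ee
This is the level one $SU(2)$ current algebra\cite{witten,ps}. The many-body
Hamiltonian is
\be
 \hat H=\hat H_0+X_i\,\hat I(\vec c_i)+k_F^2{\bf X}^2/4\;.
 \label{H}
\ee
The last term makes the energy of a clean vortex independent of ${\bf X}$. It
plays the role of the $|\nabla\Delta|^2$ term in the spring constant of
Ref.\cite{az}. Any further c-number potential, such as the smooth pinning due
to high lying states, simply adds to the action.

\section{Effective Vortex Action}

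We work in real time, where the solution is explicit. At $t=0$ the vortex is
at the origin and the fermions are in equilibrium. For two continuous,
piecewise smooth trajectories ${\bf X}_\pm(t)$ with a common end point, and
with evolution operators $\hat U_\pm$, the effective action is $-i\ln{\cal F}$.
Here ${\cal F}=\langle\hat U_-^\dagger\hat U_+\rangle$ is the Feynman-Vernon
functional\cite{fv}.

Let ${\cal C}$ be the time contour running forward along ${\bf X}_+$ and back
along ${\bf X}_-$. By Eq.(\ref{algebra}) the coupling in the interaction
picture is $\hat I(\vec a)$, with $\vec a(\theta,t)=X_i(t)\,\vec c_i(\theta+t)$.
On ${\cal C}$ define the operator $\hat V(t)$ and the $SU(2)$ matrix
$h(\theta,t)$ by
\be
 i\partial_t\hat V=\hat I(\vec a)\,\hat V\;,\qquad
 i\partial_th=\vec a\cdot\vs\;h\;,
\ee
both starting from unity. The matrix $h$ is elementary. Undoing the rotation
$W$ shows that it is made of the $S_j$ met at the angles $\theta+t$, separated
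by the diagonal factors $\exp(-i\sigma_3\int{\bf X}\cdot{\bf k}'dt)$. We also
need
\be
 \vec N(\theta,t)\cdot\vs=h^\dagger\,\vec n(\theta+t)\cdot\vs\;h\;,\qquad
 \vec u_i(\theta,t)=k_i'(\theta+t)\,\vec N(\theta,t)\;.
\ee

For the operator manipulations each $S_j$ is spread over a small angle, at
fixed $M$. Then $\vec n$ is smooth and the currents can be
exponentiated\cite{ps}. The spreading can be removed at the end, because the
only derivative that survives is
$ih^\dagger h'=h^\dagger\,\vec a\cdot\vs\,h-\int^t\dot X_i\,\vec u_i\cdot\vs\,dt$,
and this contains no derivative of $\vec n$.

Write $h=e^{-i\vec\phi\cdot\vs}$, with $\vec\phi=\varphi\,\vec e$, $|\vec e\,|=1$,
and $\vec\phi=0$ initially. A smooth twisted $\vec\phi$ exists whenever $h$
avoids $-1$. Since $h$ sweeps out only a surface in the three dimensional
group, any other case is a limit of such ones under small changes of $\vec a$.
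Let $R_x$ be the rotation by the angle $2x\varphi$ about $\vec e$. Integrating
Eq.(\ref{algebra}) gives
\be
 e^{-ix\hat I(\vec\phi)}\,\hat I(\vec b)\,e^{ix\hat I(\vec\phi)}
 =\hat I(R_x\vec b)+\frac1\pi\int_0^xdy\int_0^\pi d\theta\;
 \vec\phi\,'\cdot R_y\vec b\;.
\ee
The formula for the derivative of an exponential, applied to $h$, reads
$\vec a=\int_0^1R_x\partial_t\vec\phi\,dx$. Applied to the operator it gives
\be
 i\partial_t\,e^{-i\hat I(\vec\phi)}
 =\left[\hat I(\vec a)+\kappa\right]e^{-i\hat I(\vec\phi)}\;,\qquad
 \kappa=\frac1\pi\int_0^\pi d\theta\int_0^1dx\,(1-x)\,
 \vec\phi\,'\cdot R_x\partial_t\vec\phi\;.
\ee
Hence $\hat V=e^{i\int\kappa\,dt}\,e^{-i\hat I(\vec\phi)}$. The $x$ integral is
done with
\[
 R_x\partial_t\vec\phi=\dot\varphi\,\vec e+\varphi\,
 \big(\cos2x\varphi\;\dot{\vec e}+\sin2x\varphi\;\vec e\times\dot{\vec e}\,\big)\;.
\]
Including the c-number of Eq.(\ref{H}), which equals
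$\int_0^\pi\vec a^{\,2}d\theta/2\pi$, we arrive at
\be
 {\cal F}=e^{i\Phi}\,\big\langle e^{-i\hat I(\vec\phi_f)}\big\rangle\;,
 \label{F}
\ee
where $\vec\phi_f$ is the value at the end of the contour, and
\be
 \Phi=\frac1{2\pi}\int_{\cal C}dt\int_0^\pi d\theta\left[
 \tfrac12\,{\rm tr}\,\partial_th^\dagger(\partial_\theta-\partial_t)h
 +\left(\varphi-\tfrac12\sin2\varphi\right)
 \vec e\cdot(\partial_t\vec e\times\partial_\theta\vec e\,)\right].
 \label{Phi}
\ee
The phase $\Phi$ is a chiral Wess-Zumino-Witten action, the form that a chiral
fermion determinant is known to take\cite{pw,witten}. It does not depend on the
temperature. The second factor of Eq.(\ref{F}) is an equilibrium average in a
free Fermi gas, a determinant of the kind met in counting statistics\cite{lll}.
The trajectories enter it only through $\vec\phi_f$.

The force operator $\hat F_i=-\hat I(\vec c_i)-k_F^2X_i/2$ can be found
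completely. Take a fixed twisted $\vec u(\theta)$ and let
$\vec b\cdot\vs=h\,\vec u\cdot\vs\,h^\dagger$, so that
$\partial_t\vec b=2\vec a\times\vec b$. From Eq.(\ref{algebra}) and
$\partial_t\vec a=\vec a\,'+\dot X_j\vec c_j$,
\be
 \frac d{dt}\left[\hat V^\dagger\hat I(\vec b)\hat V
 +\frac1\pi\int_0^\pi d\theta\;\vec a\cdot\vec b\right]
 =\frac{\dot X_j}\pi\int_0^\pi d\theta\;\vec u_j(\theta,t)\cdot\vec u(\theta)\;.
\ee
Choose $\vec u=\vec u_i(\theta,t_1)$. The bracket then equals the Heisenberg
operator $-\hat F_i(t_1)$ at $t=t_1$, and $\hat I(\vec u)$ at $t=0$. This gives
the exact Langevin force
\begin{align}
 \hat F_i(t)&=-\int_0^tdt'\;\Gamma_{ij}(t,t')\dot X_j(t')
 -\hat I\big(\vec u_i(\theta,t)\big)\;,\label{langevin}\\
 \Gamma_{ij}(t,t')&=\frac1\pi\int_0^\pi d\theta\;
 \vec u_i(\theta,t)\cdot\vec u_j(\theta,t')\;.\nonumber
\end{align}
The last term of Eq.(\ref{langevin}) carries the noise. Its mean is
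proportional to $s$, includes the pinning by the lowest levels, and disappears
for $T\gg1$.

The friction kernel is $\Gamma_\parallel=(\Gamma_{xx}+\Gamma_{yy})/2$ and the
transverse kernel is $\Gamma_\perp=(\Gamma_{yx}-\Gamma_{xy})/2$. Inserting
${\bf k}'=k_F(-\sin\theta,\cos\theta)$, we find
\be
 \Gamma_\parallel+i\Gamma_\perp=B_0\,C(t,t')\,e^{i(t-t')}\;,\qquad
 C(t,t')=\frac1\pi\int_0^\pi d\theta\;\vec N(\theta,t)\cdot\vec N(\theta,t')\;.
 \label{lock}
\ee
For every sample and every trajectory, both kernels are therefore fixed by the
single real function $C$.

We now evaluate the coefficients of the second order action. Let
\be
 n^0_\nu=\frac1\pi\int_0^\pi d\theta\,e^{-i\nu\theta}\,\vec m\cdot\vec n\;,\qquad
 n^+_\nu=\frac1\pi\int_0^\pi d\theta\,e^{-i\nu\theta}\,
 \langle+|\vec n\cdot\vs|-\rangle\;,
\ee
and define the weights
\be
 Q_\nu=2|n_\nu^0|^2\quad(\nu=1,3,5,\dots)\;,\qquad
 P_\nu=|n^+_\nu|^2\quad(\nu\in\Lambda=2{\mathbb Z}+1+2\alpha/\pi)\;.
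\ee
By Parseval's identity they add up to one. Between two of the states
(\ref{combs}) with energy difference $\lambda$,
\[
 {\cal H}^x_{lk}=\frac{ik_F}2\,(n_{\lambda-1}-n_{\lambda+1})\;,\qquad
 {\cal H}^y_{lk}=\frac{k_F}2\,(n_{\lambda-1}+n_{\lambda+1})\;.
\]
Here $n=\pm n^0$ within a comb, and $n=n^+$ from the comb $-$ to the comb $+$.
Consequently
\begin{align*}
 {\rm Im}\,({\cal H}^x_{lk}{\cal H}^y_{kl})
 &=\tfrac12B_0\left(|n_{\lambda-1}|^2-|n_{\lambda+1}|^2\right),\\
 |{\cal H}^x_{lk}|^2+|{\cal H}^y_{lk}|^2
 &=B_0\left(|n_{\lambda-1}|^2+|n_{\lambda+1}|^2\right).
\end{align*}
These depend on $\lambda$ only, so the Fermi factors are summed by
Eq.(\ref{count}). Eq.(\ref{kuboJ}) becomes
\be
 J(\omega)=\frac{\pi B_0}4\bigg[\sum_{\lambda=2,4,\dots}\!\!\lambda\,
 (Q_{\lambda-1}+Q_{\lambda+1})\,\delta(\omega-\lambda)
 +\!\sum_{\lambda\in\Lambda+1}\Big|\lambda-\frac{2s}\pi\Big|
 (P_{\lambda-1}+P_{\lambda+1})\,\delta(\omega-|\lambda|)\bigg].
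 \label{J}
\ee
In Eq.(\ref{kuboB}) the transitions within the combs carry the factor
$1/\lambda$, and those between the combs the factor
$G(\lambda)=(\lambda-2s/\pi)/\lambda^2$. A summation by parts gives
\be
 B=B_0\bigg[\frac{Q_1}4-\sum_{\nu=3,5,\dots}\frac{Q_\nu}{\nu^2-1}
 +\sum_{\nu\in\Lambda}b_\nu P_\nu\bigg]\;,
 \label{B}
\ee
with
\be
 b_\nu=\frac{G(\nu+1)-G(\nu-1)}2
 =\frac1{1-\nu^2}+\frac{4s}\pi\frac{\nu}{(1-\nu^2)^2}\;.
 \label{b}
\ee
A clean vortex has $P_0=1$, and Eq.(\ref{B}) returns $B_0$ at all temperatures.

\section{Distribution of the Berry Phase and Dissipation}

We next place the impurities at random. The $\theta_j$ are Poisson points of
density $\rho$, and the $\zeta_j$ are uniform. The $\delta_j$ are drawn from any
fixed distribution for which $\sin2\delta$ is not identically zero. All of
these variables are independent. As in Ref.\cite{sib}, put
\be
 \gamma=\frac1{\omega_0\tau}=2\rho\,\overline{\sin^2\delta}\;,\qquad
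 \eta=B_0\,\omega_0\tau\;,
\ee
so that $\eta$ is the Bardeen-Stephen friction coefficient. The moderately
clean limit is $\rho\to\infty$ at fixed $T$. We show that in this limit, in
distribution,
\be
 \frac{3\pi}4\,\frac B\eta\;\longrightarrow\;
 Y=\frac{{\cal Q}_1}4-\sum_{\nu=3,5,\dots}\frac{{\cal Q}_\nu}{\nu^2-1}
 +\sum_{\nu\in\Lambda}b_\nu{\cal P}_\nu\;.
 \label{law}
\ee
Here $\alpha$ has the density $(2/\pi)\sin^2\alpha$ on $(0,\pi)$, and the
${\cal Q}_\nu$, ${\cal P}_\nu$ are exponential variables of unit mean,
independent of each other and of $\alpha$. The distribution of $\alpha$ is that
of Ref.\cite{kl}. That the matrix elements between the lowest two levels become
independent Gaussians was argued in Ref.\cite{sib}. We need the corresponding
statement for all levels at once, and prove it in three steps.

The first step concerns $\vec w(\theta)=\int_0^\theta\vec n\,d\theta'$. An
impurity turns $\vec n$ by the angle $2\delta$ in a uniformly random direction.
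Hence $\vec\mu=\vec n-\vec n(0)+\gamma\vec w$ is a martingale in $\theta$, with
jumps bounded by $2$. Its predictable covariation grows at the rate
\[
 \rho\left[\overline{(1-\cos2\delta)^2}\;n_an_b
 +\tfrac12\,\overline{\sin^22\delta}\;(\delta_{ab}-n_an_b)\right],
\]
whose trace is $2\gamma$. The traceless part is proportional to
$n_an_b-\delta_{ab}/3$. The conditional mean of this tensor decays at the rate
$\frac32\rho\,\overline{\sin^22\delta}$, so its integral over $\theta$ tends to
zero in mean square. The covariation of $\gamma^{-1/2}\vec\mu$ therefore tends
to $\frac23\theta\,\delta_{ab}$, while its jumps vanish uniformly. By the
martingale central limit theorem\cite{ek} these two properties imply
convergence to a Brownian motion with that covariance. The same limit holds
for $\gamma^{1/2}\vec w$, which differs from $\gamma^{-1/2}\vec\mu$ by at most
$2\gamma^{-1/2}$.

The second step concerns $M$. Separate off the last angular interval, of length
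$\rho^{-3/4}$. It changes $\gamma^{1/2}\vec w$ only by $O(\rho^{-1/4})$. It
multiplies $W$ by an independent matrix $\tilde W$, whose mean in an
irreducible representation $D$ is $\exp[\rho^{1/4}(\overline{D(S)}-1)]$. The
matrix $\overline{D(S)}$ is Hermitian, since $S$ and $S^{-1}$ have the same
distribution. For nontrivial $D$ its eigenvalues are less than one, since the
matrices (\ref{kick}) with $\sin2\delta\ne0$ and all $\zeta$ generate a dense
subgroup of $SU(2)$. By the Peter-Weyl theorem $\tilde W$ tends to the Haar
measure. Hence $M$ becomes Haar distributed, and independent of the limit of
$\gamma^{1/2}\vec w$.

The third step is the passage to the limit in Eq.(\ref{B}). For either
component of $\vec n$, an integration by parts gives
$n_\nu=e^{-i\pi\nu}w(\pi)/\pi+i\nu w_\nu$, with $w_\nu$ the Fourier coefficient
of the same component of $\vec w$. The coefficients in Eq.(\ref{B}) are bounded
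by ${\rm const}/(1+\nu^2)$, uniformly for $\alpha$ in compact subsets of
$(0,\pi)$. By Parseval's identity, $B$ is then a quadratic form in $\vec w$
bounded by ${\rm const}\cdot\max|\vec w|^2$. For smooth $\vec w$ the series
converges locally uniformly in $M$, and smooth paths are dense. It follows that
$B$ is jointly continuous in $M\neq\pm1$ and in the continuous path $\vec w$.

The limit of $\gamma B$ is thus obtained by inserting the Brownian path for
$\gamma^{1/2}\vec w$. Given $M$, the $\gamma^{1/2}n_\nu$ become Wiener integrals
of functions which are orthogonal on $(0,\pi)$. Those entering the weights are
independent circular complex Gaussians, and both $\gamma Q_\nu$ and
$\gamma P_\nu$ have the mean $4/3\pi$. This proves Eq.(\ref{law}). Jointly with
it, $J/\eta$ converges to Eq.(\ref{J}) with $\pi B_0/4$ replaced by $1/3$ and
$Q,P$ by ${\cal Q},{\cal P}$.

The series (\ref{law}) can be resummed. For imaginary $z$, a term $b\,{\cal P}$
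contributes a factor $(1-zb)^{-1}$ to $\overline{e^{zY}}$. The product formula
for the cosine gives
\[
 \Big(1-\frac z4\Big)\prod_{\nu=3,5,\dots}\Big(1+\frac z{\nu^2-1}\Big)
 =\frac{4-z}{\pi z}\cos\Big(\frac\pi2\sqrt{1-z}\Big)\;.
\]
Next, $1-zb_\nu=\prod_{a=1}^4(\nu-r_a)/(\nu^2-1)^2$, where the $r_a$ are the
roots of
\be
 (r^2-1)^2+z(r^2-1)-4zsr/\pi=0\;.
\ee
The symmetrically ordered product $\prod_{\nu\in\Lambda}(1-r/\nu)$ equals
$\cos(\alpha-\pi r/2)/\cos\alpha$. Therefore
$\prod_\nu(1-zb_\nu)=\prod_a\cos(\alpha-\pi r_a/2)/\sin^4\alpha$, and
\be
 \overline{e^{zY}}=\frac{2z}{(4-z)\cos\left(\frac\pi2\sqrt{1-z}\right)}
 \int_0^\pi\frac{\sin^6\alpha\;d\alpha}{\prod_{a=1}^4\cos(\alpha-\pi r_a/2)}\;.
 \label{char}
\ee
The only parameter left is $k_BT/\hbar\omega_0$, which enters through $s$.

\section{Discussions}

We take up in turn the form of the action, the friction, and the transverse
force.

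Without impurities $\vec n$ has a fixed direction. The two currents
$\hat I(\vec c_i)$ then form a single oscillator of frequency $\omega_0$, and
Eq.(\ref{F}) is Gaussian. The second order action is thus exact for a clean
core, at any displacement within the model. The higher orders come entirely
from the noncommuting rotations produced by the impurities.

The relaxation time approximation amounts to putting $C=e^{-|t-t'|/\tau}$ in
Eq.(\ref{lock}), which reproduces the coefficients of kinetic
theory\cite{kopnin,stone}. This form is the exact average of $C$ for
$\omega_0|t-t'|\le\pi$, along any prescribed trajectory. Indeed, in such an
interval each impurity is met at most once, and the average over its phase
contributes a factor $\cos2\delta_j$. At later times a fermion meets the same
impurities again. These returns build the discrete spectrum, and $C$ in a
given sample does not decay.

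The friction is self-averaging once the individual lines are not resolved.
Below a frequency $\Omega$ the two sums in Eq.(\ref{J}) have about $\Omega/2$
and $\Omega$ terms, each containing two weights. For the limiting spectral
function of section IV, the law of large numbers then gives
\be
 \frac1\Omega\int_0^\Omega\frac{J(\omega)}{\omega}\,d\omega\;\to\;\eta
 \qquad(\Omega\to\infty)
\ee
with probability one. This is the value found for the mean in Ref.\cite{sib}.

The resolved lines determine the transverse force. For $\alpha\ne\pi/2$ the
lines of Eq.(\ref{J}) are distinct. Given the level positions, their strengths
yield $Q_{\lambda-1}+Q_{\lambda+1}$ and $P_{\lambda-1}+P_{\lambda+1}$. The only
exception is $\lambda=2\alpha/\pi$, whose prefactor vanishes at $T=0$. The
weights tend to zero at large $|\nu|$, so each of them is an alternating sum of
these numbers, taken outwards and never using the exceptional line.
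Eq.(\ref{B}) then gives $B$. The Berry phase of a given core is therefore fixed
by its absorption spectrum and its levels.

A single impurity already changes $B$. Choose the axes so that
$\theta_1=\pi-0$. Then $\vec n=\hat z$, $\cos\alpha=\sin\delta\sin\zeta$ and
$1-m_3^2=\cos^2\delta/\sin^2\alpha$. The weights are
$Q_\nu=8m_3^2/\pi^2\nu^2$ and $P_\nu=4(1-m_3^2)\cos^2\alpha/\pi^2\nu^2$. Partial
fractions give
\[
 \sum_{\nu\in\Lambda}\frac1{\nu^2(1-\nu^2)}=\frac{\pi^2}{4\cos^2\alpha}\;,\qquad
 \sum_{\nu\in\Lambda}\frac1{\nu(1-\nu^2)^2}=-\frac{\pi}{\sin2\alpha}\;,
\]
and the $Q_\nu$ contribute $m_3^2(1-8/\pi^2)$. Hence
\be
 \frac B{B_0}=1-\frac8{\pi^2}\left[1-\frac{\cos^2\delta}{\sin^2\alpha}\,
 (1-s\cot\alpha)\right].
\ee
For a weak impurity at $T=0$ this is $1-(4/\pi)\,\delta\sin\zeta$, an effect of
first order. For a strong one it takes every value above $1-8/\pi^2$.

With many impurities $B$ is of the order of $\eta$, and Eq.(\ref{law}) shows
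that it has no definite sign. The coefficients in that equation sum to zero for
every $\alpha$, because both series telescope. Their absolute values sum to
$O(1/\sin^2\alpha)$, which is integrable, so $\overline Y=0$. This is consistent
with the kinetic theory value $B\simeq\eta\,\omega_0\tau$, which vanishes on the
scale $\eta$. A typical pinned vortex has a transverse coefficient larger than
that value by a factor $1/\omega_0\tau$, and smaller than $B_0$ by the same
factor.

These fluctuations survive at $k_BT\gg\hbar\omega_0$, as long as the levels
stay sharp. For $s=0$ the variance of $Y$ at fixed $\alpha$ is the sum of the
squared coefficients, $\pi^2/48-1/8+\pi^2/(8\sin^2\alpha)$. Averaging over
$\alpha$, the limiting distribution of $B/\eta$ has the variance
\be
 \frac{13}{27}-\frac2{9\pi^2}\simeq(0.68)^2\;.
\ee

At $T=0$ the variance is infinite. Here $G(2p+2\alpha/\pi)=2p/(2p+2\alpha/\pi)^2$,
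which is unbounded in $\alpha$ only for $p=-1$. That transition contributes
$\pi L/[3(\pi-\alpha)^2]$ to $B/\eta$, where $L$ is a difference of two
exponential variables and has the density $e^{-|L|}/2$. The remaining
coefficients are absolutely summable uniformly in $\alpha$, so the rest has
exponential tails. Since ${\rm Prob}(\pi-\alpha<x)\simeq2x^3/3\pi$ for small
$x$, the limiting distribution obeys
\be
 {\rm Prob}(\pm B>y\,\eta)\simeq\frac{\pi}{12\sqrt3}\;y^{-3/2}\;,\qquad
 y\to\infty\;.
\ee
The exponent reflects near degeneracies of codimension three. It is the same as
for the Berry curvature of one level of a unitary random matrix\cite{rmt}. The
present law refers to the whole Fermi sea, and its scale is set by the measured
friction.

The conclusion of Ref.\cite{az} is thus reversed for a two dimensional core
with point impurities. The coarse grained friction depends only on
$\omega_0\tau$, whereas the Berry phase depends on the position of every
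impurity. We have not treated vortex lines in three dimensions, the
self-consistent response of the order parameter to the impurities, or disorder
so dense that the comb spectrum gives way to class C statistics\cite{skf}. In
the last case Eqs.(\ref{model},\ref{kick}) no longer apply, and the
distribution of $B$ remains to be found.

\end{document}
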